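\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ua}{\underline{a}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\slim}{s-lim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Scattering Matrices on Infinite Graphs]{The Star Product of Contractions and the Composition of Scattering Matrices on Infinite Graphs}
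\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kostrykin and Schrader expressed the scattering matrix of a finite metric graph as a star product of the scattering matrices of two subgraphs at the same energy. We extend this rule to arbitrary countable graphs glued along countably many lines. The star product is defined as a Ces\`aro limit of damped products, and the rule holds at almost every energy if the damping is removed fast enough. For connecting lines with lengths bounded below we extend the multiplicity formula for embedded eigenvalues, and give explicit rates for large classes of graphs. We show that neither the exceptional set of energies nor the averaging can be omitted, and that no Borel measurable rule serves all graphs at once.
\end{abstract}

\maketitle

\section{Introduction}

When two quantum wires are joined, the scattering matrix of the compound system can be computed from those of its parts at the same energy. For two channels this is Redheffer's star product \cite{Re}. Kostrykin and Schrader generalized the product to unitary matrices of any size \cite{KS99}. In \cite[Theorem 4.1]{KS01} they proved that
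\begin{equation}\label{rule}
S=S_1*VS_2V
\end{equation}
at every positive energy, whenever two finite graphs are glued along some of their external lines. Here $V$ is the diagonal matrix of the phases acquired on the connecting lines. The same theorem gives the multiplicities of the embedded eigenvalues. A version with potentials is due to Harmer \cite{Ha}. Later work gave closed formulas for arbitrary finite graphs \cite{KSS,CR} and analysed the underlying operation on unitary and contractive matrices \cite{Ba,Sa,FS}.

For operators on infinite-dimensional spaces the product is classical as long as $1$ is not in the spectrum of the operator describing a round trip between the two parts (see e.g.\ \cite{BK}). Without this condition the algebraic constructions may be undefined \cite[Appendix B]{FS}. The condition typically fails for infinite graphs, for instance throughout the bands of a periodic graph cut into its cells. Moreover, waves can escape through the interior of an infinite graph, so that $S$ is only a contraction and the matching equations need not have square summable solutions. One can always compute at complex energies and pass to the limit, but this uses $S_1$ and $S_2$ at infinitely many energies, whereas \eqref{rule} uses one. We know of no rule of the latter kind that covers these situations.

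Here we prove \eqref{rule} for arbitrary countable graphs. The only assumption is that the gluing defines an essentially self-adjoint operator, so that $S$ is determined. We multiply the amplitudes by $1-\eps$ at each passage through a connecting line and average the resulting products over a sequence $\eps_n\to0$. For finite matrices this gives back the product of \cite{KS01}. In general the averages converge to $S$ at almost every energy, provided $\eps_n$ decreases fast enough. The sequence $2^{-n}$ suffices to compute the scattering matrix from the vertex matrices on any graph with lengths bounded below and local boundary conditions.

The result differs from the finite case in three respects, and each is unavoidable. No rule at all can hold at every energy (Example \ref{ex:gap}). Without averaging the damped products may diverge at every energy (Example \ref{ex:comb}). Finally, the rate must depend on the graph: no Borel function of the energy, $S_1$ and $S_2$ gives $S$ almost everywhere for all graphs (Theorem \ref{thm:borel}). Under the continuum hypothesis a single non-Borel rule does exist.

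Section 2 introduces scattering matrices of infinite graphs, and Section 3 the star product of contractions. The composition rule is proved in Section 4. Section 5 treats connecting lines with lengths bounded below, gives explicit rates, and recovers the theorem of \cite{KS01} at every energy. Appendix A contains the proof of Theorem \ref{thm:borel}.

\section{Laplacians on Infinite Graphs and their Scattering Matrices}

The material of this section belongs to standard extension theory (compare \cite{LSV,GV}). We give proofs because we need it in a particular form.

Let $\Gamma$ be a metric graph with a countable set $\cE$ of external lines $[0,\infty)$ and a countable set $\cI$ of internal lines of finite positive lengths. No bounds on lengths or degrees are imposed. Put $\cK=\ell^2(\cE)$ and write $L^2(\Gamma)=L^2(\R_+;\cK)\oplus\cH_\cI$ and $\psi=(\psi_\cE,\psi_\cI)$. Inner products are linear in the second argument, and $t$ is the coordinate on a line. A \emph{Laplacian} on $\Gamma$ is any self-adjoint extension $H$ of $-d^2/dt^2$ defined on the test functions supported inside the lines.

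Let $\Lambda$ be the set of triples $(\psi_\cI,\psi_\cE(0),\psi'_\cE(0))$ with $\psi\in\cD(H)$. By Green's formula and self-adjointness, a triple $(u,f,g)$ with $u,u''\in\cH_\cI$ and $f,g\in\cK$ lies in $\Lambda$ iff
\begin{equation}\label{green}
\ip{\tilde u''}{u}-\ip{\tilde u}{u''}+\ip{\tilde f}{g}-\ip{\tilde g}{f}=0
\quad\text{for all }(\tilde u,\tilde f,\tilde g)\in\Lambda.
\end{equation}
We call $(u,\alpha,\beta)$ a \emph{wave} at $k\in\C$ if $-u''=k^2u$ and $(u,\alpha+\beta,ik(\beta-\alpha))\in\Lambda$. It describes a solution with external part $e^{-ikt}\alpha+e^{ikt}\beta$ and square integrable internal part $u$. If $(\tilde u,\tilde\alpha,\tilde\beta)$ is a wave at $l$, then \eqref{green} reads
\begin{equation}\label{two}
(k+\bar l)\big(\ip{\tilde\alpha}{\alpha}-\ip{\tilde\beta}{\beta}\big)
-(k-\bar l)\big(\ip{\tilde\alpha}{\beta}-\ip{\tilde\beta}{\alpha}\big)
=-i(k^2-\bar l^2)\ip{\tilde u}{u}.
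\end{equation}
We always write $k=\kappa+i\eta$ with $\kappa\neq0$. The case $l=k$ gives the flux identity
\begin{equation}\label{flux}
q_k(\alpha,\beta):=\|\alpha\|^2-\|\beta\|^2+\frac{2\eta}{\kappa}\Im\ip{\alpha}{\beta}=2\eta\|u\|^2.
\end{equation}
Let $\Omega=\{0<\eta<\kappa\}$ and $\Omega'=\{0<\eta<-\kappa\}$. For $k\in\Omega\cup\Omega'$ and arbitrary vectors $\alpha,\beta$ we have $q_k(\alpha,\beta)=-q_k(\beta,\alpha)\le2\|\alpha\|^2$.

\begin{lemma}\label{lem:S}
For $k\in\Omega\cup\Omega'$ and $\alpha\in\cK$ there is exactly one wave $(u,\alpha,\beta)$ at $k$. The operator $S(k):\alpha\mapsto\beta$ is analytic in $k$, $\|S(k)\|\le1+2\eta/|\kappa|\le3$, and $S(k)^*=S(-\bar k)$.
\end{lemma}

\begin{proof}
Fix a smooth function $\theta$ that equals $1$ near $t=0$ and vanishes for $t\ge1/2$. Put $h_k=(-d^2/dt^2-k^2)(\theta e^{-ikt})$. A triple $(u,\alpha,\beta)$ is a wave iff
\begin{equation}\label{res}
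(\theta e^{-ikt}\alpha+e^{ikt}\beta,\ u)=(H-k^2)^{-1}h_k\alpha,
\end{equation}
and the right-hand side always has this form. This gives existence, uniqueness and analyticity. The bound follows from $q_k(\alpha,\beta)\ge0$, and the last claim is \eqref{two} with $l=-\bar k$.
\end{proof}

By Fatou's theorem for bounded analytic operator functions \cite[Section V.2]{SF}, the contraction
\[
S(\kappa)=\slim_{\eta\downarrow0}S(\kappa+i\eta)
\]
exists for almost every $\kappa>0$. We call it the \emph{scattering matrix} at the energy $\kappa^2$. We say that $\alpha\in\cK$ has \emph{finite delay} at $\kappa$ if
\[
\liminf_{\eta\downarrow0}\ \eta^{-1}\big(\|\alpha\|^2-\|S(\kappa+i\eta)\alpha\|^2\big)<\infty.
\]
The next lemma is of Julia--Carath\'eodory type. See \cite{BL} for related criteria in terms of Weyl functions.

\begin{lemma}\label{lem:delay}
A wave $(\tilde u,\alpha,\tilde\beta)$ at $\kappa>0$ exists iff $\alpha$ has finite delay. In that case
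\begin{equation}\label{hoelder}
\|S(\kappa+i\eta)\alpha-\tilde\beta\|^2\le\eta\big(\|\tilde u\|^2+10\|\alpha\|^2/\kappa\big),\qquad0<\eta<\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Let $(u,\alpha,\beta)$ be the wave at $\kappa+i\eta$. By \eqref{flux}, finite delay means that $u$ is bounded along a sequence $\eta\to0$. A weak limit point is then a wave at $\kappa$, by \eqref{green}.

Conversely, a wave at $\kappa$ has $\|\tilde\beta\|=\|\alpha\|$. Using \eqref{flux} and then \eqref{two} with $l=\kappa$, we get
\begin{align*}
\|\beta-\tilde\beta\|^2+2\eta\|u\|^2
&\le2\Re\big(\|\alpha\|^2-\ip{\tilde\beta}{\beta}\big)+6\eta\|\alpha\|^2/\kappa\\
&\le2\eta\|\tilde u\|\|u\|+10\eta\|\alpha\|^2/\kappa.
\end{align*}
Hence $u$ stays bounded and \eqref{hoelder} holds.
\end{proof}

For a finite graph, \eqref{hoelder} shows that $S(\kappa)$ is the unitary scattering matrix of \cite{KS99,KS01}. In this case $S(k)$ is meromorphic in $k$, and hence analytic at every $\kappa>0$.

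\section{The Star Product of Contractions}

Let $U^{(1)}$ and $U^{(2)}$ be bounded operators on $\cK_1\oplus\cP$ and $\cP\oplus\cK_2$. With $\cK=\cK_1\oplus\cK_2$ we write
\[
\Sigma=U^{(1)}\oplus U^{(2)}=\begin{pmatrix}A&B\\C&D\end{pmatrix}\quad\text{on }\cK\oplus\cP^2.
\]
For an operator $P$ on $\cP^2$ and $x\in\cK$ consider the \emph{matching equations}
\begin{equation}\label{match}
(y,d)=\Sigma(x,Pd),\qquad y\in\cK,\quad d\in\cP^2.
\end{equation}
If $1-DP$ is invertible they have a unique solution, and $y=F(\Sigma,P)x$ with
\[
F(\Sigma,P)=A+BP(1-DP)^{-1}C.
\]
If $\|\Sigma\|\le1$ and $\|P\|\le1-\eps$, taking norms in \eqref{match} gives
\begin{equation}\label{contr}
\|y\|^2+\eps\|d\|^2\le\|x\|^2.
\end{equation}
Throughout, $0<\eps\le1/2$, $r=1-\eps$, and $\sigma$ interchanges the two copies of $\cP$.

\begin{definition}\label{def:star}
A \emph{damping sequence} is a positive sequence with $\eps_1\le1/2$ and $\eps_{n+1}\le\eps_n/2$. For contractions $U^{(1)},U^{(2)}$ put $U^{(1)}*_\eps U^{(2)}=F(\Sigma,r\sigma)$. Their \emph{star product} along $(\eps_n)$ is
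\[
U^{(1)}*U^{(2)}=\slim_{N\to\infty}\frac1N\sum_{n=1}^NU^{(1)}*_{\eps_n}U^{(2)},
\]
whenever the limit exists.
\end{definition}

\begin{lemma}\label{lem:comp}
Let $\|P'\|\le1$ and let $1-D'P'$ be invertible, where $D'$ is the lower right block of $\Sigma'$. Suppose that the solutions of the adjoint equations $(\tilde y,\tilde d)=\Sigma'^*(\tilde x,P'^*\tilde d)$ satisfy $\|\tilde d\|\le K\|\tilde x\|$. Then every solution of \eqref{match} satisfies
\[
\|y-F(\Sigma',P')x\|\le(1+K)\|(\Sigma-\Sigma')(x,Pd)\|+K\|(P-P')d\|.
\]
\end{lemma}

\begin{proof}
The operator $1-P'D'$ is invertible too. So the adjoint equations are uniquely solvable, and $\tilde y=F(\Sigma',P')^*\tilde x$. The claim follows from the identity
\[
\ip{\tilde x}{y}-\ip{\tilde y}{x}
=\ip{(\tilde x,P'^*\tilde d)}{(\Sigma-\Sigma')(x,Pd)}+\ip{\tilde d}{(P-P')d}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:finite}
Let $\|\Sigma\|\le1$. If \eqref{match} has a solution for $P=\sigma$, then $(U^{(1)}*_\eps U^{(2)})x\to y$ as $\eps\to0$. If $\dim\cP<\infty$, there is a solution for every $x$.
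\end{lemma}

\begin{proof}
By \eqref{contr}, Lemma \ref{lem:comp} applies with $K=\eps^{-1/2}$ and bounds the difference by $\eps^{1/2}\|d\|$. If $v\in\Ker(1-D\sigma)^*$, then $\|D^*v\|=\|v\|$, and therefore $C^*v=0$. In finite dimensions $Cx$ thus lies in the range of $1-D\sigma$.
\end{proof}

For unitary matrices, the product $*_p$ of \cite{KS01} is the map $x\mapsto y$ given by \eqref{match} with $P=\sigma$. So Definition \ref{def:star} extends it, whatever the damping sequence. The averages will be handled by Rajchman's classical argument.

\begin{lemma}\label{lem:raj}
Let $g_n$ be uniformly bounded measurable functions from a finite measure space to a separable Hilbert space. If $\|\sum_{n\le N}g_n\|_{L^2}^2=O(N)$, then $N^{-1}\sum_{n\le N}g_n\to0$ almost everywhere.
\end{lemma}

\begin{proof}
Along $N=j^2$ the squared $L^2$ norms of the means are summable. Between $j^2$ and $(j+1)^2$ the means change by $O(1/j)$.
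\end{proof}

\section{Composition Rule for Arbitrary Graphs}

Let $\Gamma_1,\Gamma_2$ be graphs with Laplacians $H_l$, sets of triples $\Lambda_l$ and scattering matrices $S_l$. Pair a countable family of external lines of $\Gamma_1$ with such a family of $\Gamma_2$. Replace each pair $e\in\cI_{12}$ by a \emph{connecting line} $[0,a_e]$, $a_e>0$, directed from $\Gamma_1$ to $\Gamma_2$. This gives a graph $\Gamma$. Now $\cP=\ell^2(\cI_{12})$, and $\cK$ is the space of the remaining external lines.

Let $H^0\psi=-\psi''$ on the following domain: $\psi,\psi''\in L^2(\Gamma)$, the values and inward derivatives at the ends of the connecting lines are square summable, and the resulting triples lie in $\Lambda_1$ and $\Lambda_2$. By \eqref{green}, $H^0$ is symmetric. \emph{We assume that it is essentially self-adjoint}, and denote its closure by $H$ and the scattering matrix of $H$ by $S$. Otherwise the gluing does not determine an operator, which can happen if $\inf a_e=0$ \cite{SS}.

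If $\inf a_e>0$, then $H^0$ is automatically self-adjoint. Indeed, any $\psi\in\cD(H^{0*})$ then has square summable boundary values by the Sobolev inequality, and every element of $\Lambda_1\times\Lambda_2$ arises from a function in $\cD(H^0)$. So the triples of $\psi$ satisfy \eqref{green}, and $\psi\in\cD(H^0)$.

Let $e^{ik\ua}$ denote multiplication by $e^{ika_e}$, and put
\[
\Sigma(k)=S_1(k)\oplus S_2(k),\qquad T(k)=e^{ik\ua}\sigma,\qquad V(\kappa)=\diag(e^{i\kappa\ua},1).
\]
For $\kappa>0$ let $\cN(\kappa)$ be the space of all $d\in\cP^2$ with $\sum a_e|d_e|^2<\infty$ such that $\alpha=(0,T(\kappa)d)$ has finite delay for $\Sigma$ and $\Sigma(\kappa+i\eta)\alpha\to(0,d)$ as $\eta\downarrow0$.

\begin{theorem}\label{thm:main}
(i) There is a function $\omega:(0,1/2]\to(0,1/2]$, depending on the graphs and lengths, with the following property. Along every damping sequence with $\eps_{n+1}\le\omega(\eps_n)$, for almost every $\kappa>0$, the star product below exists and
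\begin{equation}\label{compos}
S(\kappa)=S_1(\kappa)*V(\kappa)S_2(\kappa)V(\kappa).
\end{equation}

(ii) Along an arbitrary damping sequence, \eqref{compos} holds for almost every $\kappa$ at which its right-hand side exists.

(iii) If $\inf a_e>0$, then for every $\lambda=\kappa^2>0$
\[
\dim\Ker(H-\lambda)=\dim\Ker(H_1-\lambda)+\dim\Ker(H_2-\lambda)+\dim\cN(\kappa).
\]
\end{theorem}

By (ii) and Lemma \ref{lem:finite}, no averaging is needed when infinite graphs are glued along finitely many lines.

\begin{proof}
The main point is that a damped line remains dissipative at complex $k$, although $\Sigma(k)$ need not be a contraction there. There are five steps.

1. \emph{Damped products at complex $k$.} Let $k\in\Omega\cup\Omega'$ and $d=(d_1,d_2)\in\cP^2$. On the connecting lines put $\chi_e(t)=d_{1e}e^{ikt}+d_{2e}e^{ik(a_e-t)}$. The boundary values of $\chi$ are $Td+d$ and its inward derivatives are $ik(d-Td)$. Green's formula gives $q_k(d,Td)=2\eta\|\chi\|^2$. With $c=rTd$ it follows that
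\begin{equation}\label{line}
-q_k(c,d)=r\,q_k(d,Td)+\eps\big(\|d\|^2+r\|Td\|^2\big)\ge\eta\|\chi\|^2+\eps\|d\|^2.
\end{equation}
Applying \eqref{flux} to the wave with amplitudes $(0,c)$ and $(Bc,Dc)$ gives $q_k(c,Dc)\ge0$. Hence
\[
\eps\|d\|^2\le q_k(c,Dc)-q_k(c,d)\le6\|d\|\,\|(1-rDT)d\|.
\]
So $1-rDT$ is bounded below, and consequently $1-rTD$ is injective. The adjoint of $1-rDT$ is $1-rTD$ taken at $-\bar k$. Therefore $1-rDT$ is invertible, with inverse of norm at most $6/\eps$.

The function $F_\eps(k)=F(\Sigma(k),rT(k))$ is thus analytic in $\Omega$. The bound on the inverse is uniform in $k$. So, wherever $\Sigma(\kappa)$ exists, the resolvent identity shows that $F_\eps(\kappa+i\eta)$ converges strongly to
\[
F_\eps(\kappa)=F(\Sigma(\kappa),rT(\kappa))=S_1(\kappa)*_\eps V(\kappa)S_2(\kappa)V(\kappa).
\]
Now let $(y,d)=\Sigma(k)(x,c)$ with $c=rTd$, and let $u$ be the internal part of this wave on $\Gamma_1\sqcup\Gamma_2$. By \eqref{flux} and \eqref{line},
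\begin{equation}\label{energy}
2\eta\|u\|^2+\eta\|\chi\|^2+\eps\|d\|^2\le q_k(x,y)\le2\|x\|^2.
\end{equation}
In particular $q_k(x,y)\ge0$, so $\|F_\eps(k)\|\le3$.

2. \emph{Convergence at complex $k$.} Fix $k\in\Omega$ and $x$. Let $\phi_\eps$ equal $u$ on the old internal lines, $\chi$ on the connecting lines, and $\theta e^{-ikt}x+e^{ikt}y$ on the external lines. By \eqref{energy}, $\phi_\eps$ is bounded in $L^2(\Gamma)$ as $\eps\to0$. Its triples would lie in $\Lambda_1,\Lambda_2$ if $Td$ were replaced by $c$ in its boundary data, and $\|Td-c\|\le\eps\|d\|=O(\eps^{1/2})$. So Green's formula gives
\[
\ip{(H^0-\bar k^2)\psi}{\phi_\eps}=\ip{\psi}{h_kx}+O(\eps^{1/2}),\qquad\psi\in\cD(H^0).
\]
The range of $H^0-\bar k^2$ is dense, so $\phi_\eps\to(H-k^2)^{-1}h_kx$ weakly. By \eqref{res}, $F_\eps(k)\to S(k)$ weakly.

3. \emph{Weak convergence in the energy.} A matrix element $f_\eps$ of $F_\eps-S$ is analytic and uniformly bounded in $\Omega$, and tends to zero there. By Cauchy's theorem, its integral over a compact interval $J\subset(0,\infty)$ equals the integral over the other three sides of a rectangle with base $J$. By dominated convergence this tends to zero. Thus
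\begin{equation}\label{weak}
f_\eps\to0\quad\text{in the weak-$*$ topology of }L^\infty(\R_+).
\end{equation}
The same holds for the means along any damping sequence. Where these also converge pointwise, the limit vanishes almost everywhere. This proves (ii).

4. \emph{Averaging.} We follow the idea of the theorems of Banach--Saks and Koml\'os \cite{Ko}. Let $(x_j)$ be an orthonormal basis of $\cK$ and put
\[
g_\eps(\kappa)=\big(2^{-j}(F_\eps(\kappa)-S(\kappa))x_j\big)_j\in\ell^2(\cK).
\]
By \eqref{weak}, $g_\eps\to0$ weakly in $L^2(e^{-\kappa}d\kappa;\ell^2(\cK))$. Choose $\omega(\eps)$ so that $|\ip{g_\eps}{g_{\eps'}}|\le\eps$ for all $\eps'\le\omega(\eps)$. For a sequence as in (i) and $m<n$ we get $|\ip{g_{\eps_m}}{g_{\eps_n}}|\le2^{-m}$. Lemma \ref{lem:raj} now yields (i).

5. \emph{Multiplicities.} An element $\psi$ of $\Ker(H-\lambda)$ vanishes on the external lines. On the connecting lines it equals the function $\chi$ of step 1, with $k=\kappa$ and a unique $d$. Here
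\[
\|\chi_e\|^2=a_e|d_e|^2+2\kappa^{-1}\sin(\kappa a_e)\Re(\bar d_{1e}d_{2e})
\]
is comparable to $a_e|d_e|^2$, uniformly in $e$. The kernel of the map $\psi\mapsto d$ is $\Ker(H_1-\lambda)\oplus\Ker(H_2-\lambda)$. Its range consists of those $d$ with $\sum a_e|d_e|^2<\infty$ for which $\Gamma_1\sqcup\Gamma_2$ carries a wave at $\kappa$ with amplitudes $(0,Td)$ and $(0,d)$. By Lemma \ref{lem:delay} this is $\cN(\kappa)$.
\end{proof}

The dependence on the graph can be removed by perturbing the lengths, or by an axiom of set theory.

\begin{corollary}
Replace every $a_e$ by $a_e+s$. For almost every $s>0$ one has $S(\kappa)=\slim_{\eps\to0}F_\eps(\kappa)$ for almost every $\kappa$.
\end{corollary}

\begin{proof}
The function $w\mapsto F(\Sigma(\kappa),wT(\kappa))$ is analytic and contractive in the unit disc. The new damped product is its value at $re^{i\kappa s}$. By the theorems of Fatou and Fubini the limit exists for almost all $(s,\kappa)$. Apply Theorem \ref{thm:main}(ii).
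\end{proof}

\begin{corollary}
Assume the continuum hypothesis. Then the product of \cite{KS01} has an extension to all pairs of contractions for which \eqref{compos} holds almost everywhere, for all graphs.
\end{corollary}

\begin{proof}
Under this hypothesis Mokobodzki constructed a positive linear functional $\mathfrak m$ on $\ell^\infty$ that extends the limit and has the following property \cite{Me}. For uniformly bounded measurable $f_n$ on a bounded interval, $\mathfrak m(f_n(\cdot))$ is Lebesgue measurable and $\int\mathfrak m(f_n)=\mathfrak m(\int f_n)$. Define the product by applying $\mathfrak m$ to the matrix elements of $U^{(1)}*_{2^{-n}}U^{(2)}$, and use \eqref{weak}.
\end{proof}

Such a universal rule cannot be Borel. In the next theorem, proved in Appendix A, contractions carry the weak operator topology.

\begin{theorem}\label{thm:borel}
There is a sequence of lengths $\ua$ for which no Borel function $\Phi$ satisfies
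\[
S(\kappa)=\Phi\big(\kappa,S_1(\kappa),S_2(\kappa)\big)\quad\text{for almost every }\kappa>0
\]
for all $\Gamma_1,\Gamma_2$ with $\cK_1=\C$, $\cK_2=0$ and $H^0$ essentially self-adjoint.
\end{theorem}

Nor can the exceptional energies be removed, even for periodic graphs. A \emph{point interaction} $M\in\mathsf{SL}(2,\R)$ is a vertex of degree two across which $(\psi,\psi')^T$ is multiplied by $M$. We write $R(\varphi)=\left(\begin{smallmatrix}\cos\varphi&\sin\varphi\\-\sin\varphi&\cos\varphi\end{smallmatrix}\right)$ and $G=\diag(2,1/2)$.

\begin{example}\label{ex:gap}
Join vertices $v_0,v_1,\dots$ in a chain by connecting lines of length $1$, and attach an external line to $v_0$. Put the point interaction $1$ at $v_0$, $G$ at the odd vertices and $G^{-1}$ at the other even ones. The even vertices form $\Gamma_1$ and the odd ones $\Gamma_2$. To obtain a second graph, insert after each even vertex a line of length $1$ belonging to $\Gamma_1$. At $\kappa=2\pi$ both graphs have the same $S_1$, $S_2$ and $\ua$.

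The monodromy matrix acting on $(\psi,\psi'/k)^T$ is, with $s=1$ and $s=2$ respectively and $h=k-2\pi$,
\[
G^{-1}R(k)GR(sk)=1+h\begin{pmatrix}0&s+1/4\\-s-4&0\end{pmatrix}+O(h^2).
\]
Its eigenvectors are analytic at $h=0$. The one that gives the decaying solution for $h=i\eta$ tends to $(1,iZ)^T$, where $Z=\sqrt{(s+4)/(s+1/4)}$. So $S$ is analytic at $2\pi$ and $S(2\pi)=(1-Z)/(1+Z)$. The two values, with $Z=2$ and $Z=\sqrt{8/3}$, are different.
\end{example}

\section{Special Case $\inf a_e>0$: Explicit Damping Sequences}

In this section $a_e\ge a_->0$. Fix a compact interval $I\subset(0,\infty)$ and a rectangle $I+i(0,\eta_0]\subset\Omega$. For $k$ in the rectangle, $e^{ikt}$ and $e^{-ikt}$ are uniformly linearly independent in $L^2(0,a_-)$. Applying this at both ends of each connecting line gives $\|d\|\lesssim\|\chi\|$. So \eqref{energy} yields
\begin{equation}\label{dbound}
\|d\|^2\lesssim q_k(x,y)/\eta\lesssim\|x\|^2/\eta,
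\end{equation}
uniformly in $\eps$. The adjoint equations are the matching equations at $-\bar k$ and obey the same bounds. Lemma \ref{lem:comp} gives $\|F_\eps(k)-F_{\eps'}(k)\|\lesssim|\eps-\eps'|/\eta$. Letting $\eps'\to0$ we obtain
\begin{equation}\label{rate}
\|F_\eps(k)-S(k)\|\lesssim\min(1,\eps/\eta)\le(\eps/\eta)^{1/2}.
\end{equation}
This makes different scales almost orthogonal, as in the theory of Bloch functions \cite{Ma}.

\begin{lemma}\label{lem:shift}
For every damping sequence, every integer $m\ge0$ and almost every $\kappa$,
\[
\slim_{N\to\infty}\frac1N\sum_{n\le N}F_{\eps_n}(\kappa+i\eps_{n+m})=S(\kappa),
\]
where the finitely many terms with $\eps_{n+m}\ge\kappa$ are omitted.
\end{lemma}

\begin{proof}
Fix a unit vector $x$, and for large $n$ put $g_n(k)=(F_{\eps_n}-S)(k+i\eps_{n+m})x$. Cauchy's estimate gives $\|g_n'\|\lesssim1/\eps_{n+m}$ on $I$. If $J\subset I$ is an interval of small length $h$, integrating over the other three sides of a square and using \eqref{rate} gives $\|\int_Jg_n\|\lesssim(\eps_nh)^{1/2}$.

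Let $j>n+m$. Divide $I$ into equal intervals of length $h$ comparable to $(\eps_{n+m}\eps_j)^{1/2}$, and approximate $g_n$ by a constant on each. Then
\[
\Big|\int_I\ip{g_n}{g_j}\,d\kappa\Big|
\lesssim\frac h{\eps_{n+m}}+\Big(\frac{\eps_j}h\Big)^{1/2}\lesssim2^{-(j-n-m)/4}.
\]
By Lemma \ref{lem:raj} the means of $g_n$ tend to zero almost everywhere on $I$. Also $S(\kappa+i\eps_{n+m})x\to S(\kappa)x$ almost everywhere. Finally let $x$ run through a basis and let $I$ exhaust $(0,\infty)$.
\end{proof}

It remains to remove the shift. Let $d$ solve the damped matching equations at the real point $\kappa$, so that $\|d\|\le\eps^{-1/2}\|x\|$, and put $\alpha=(x,rT(\kappa)d)$. By \eqref{energy}, Lemma \ref{lem:comp} applies at $k=\kappa+i\eta$ with $K=(2/\eps)^{1/2}$. It gives
\begin{equation}\label{shift}
\|(F_\eps(k)-F_\eps(\kappa))x\|\le3\eps^{-1/2}\big(\|(\Sigma(k)-\Sigma(\kappa))\alpha\|+\|(T(k)-T(\kappa))d\|\big).
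\end{equation}
We call $\kappa$ \emph{regular} if $\Sigma(\kappa)$ exists and $\|\Sigma(\kappa+i\eta)-\Sigma(\kappa)\|=O(\eta)$. No uniformity in $\kappa$ is required.

\begin{theorem}\label{thm:regular}
Let $0<\inf a_e\le\sup a_e<\infty$.

(i) Along every damping sequence, \eqref{compos} holds at almost every regular $\kappa$.

(ii) At every regular $\kappa$ where $S(\kappa)$ exists and is isometric, $S(\kappa)=\slim_{\eps\to0}F_\eps(\kappa)$.

(iii) At every regular $\kappa$,
\[
\dim\cN(\kappa)=\dim\Ker\big(e^{i\kappa\ua}S^{(1)}_{22}e^{i\kappa\ua}S^{(2)}_{11}-1\big),
\]
where $S^{(1)}_{22}$ and $S^{(2)}_{11}$ are the compressions of $S_1(\kappa)$ and $S_2(\kappa)$ to $\cP$.
\end{theorem}

\begin{proof}
(i) The right-hand side of \eqref{shift} is $O(\eta/\eps)$. So the means in Lemma \ref{lem:shift} differ from the unshifted ones by $O(2^{-m})$ in the limit $N\to\infty$. Let $m\to\infty$.

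(ii) Let $(y,d)$ solve the matching equations at $k=\kappa+i\eps$ with damping $\eps'<\eps$. Lemma \ref{lem:comp} with $K=\eps^{-1/2}$ and \eqref{dbound} give
\[
\|y-F_\eps(\kappa)x\|^2\lesssim\eps\big(\|x\|^2+\|d\|^2\big)\lesssim\eps\|x\|^2+q_k(x,y).
\]
As $\eps'\to0$ we have $y\to S(k)x$ by \eqref{rate}. As $\eps\to0$ the right-hand side then tends to $\|x\|^2-\|S(\kappa)x\|^2=0$.

(iii) Clearly $\cN(\kappa)\subset\Ker(1-DT)$. Conversely let $d=DTd$ and $\alpha=(0,Td)$. Since $\Sigma(\kappa)$ is a contraction, $\Sigma(\kappa)\alpha=(0,d)$. This vector has the same norm as $\alpha$, so regularity gives finite delay. Thus $\cN(\kappa)=\Ker(1-DT)$, and $d\mapsto e^{i\kappa\ua}d_1$ maps this space bijectively onto the stated kernel.
\end{proof}

For finite graphs every $\kappa$ is regular and $S(\kappa)$ is unitary. So (ii) and (iii), with Theorem \ref{thm:main}(iii), contain \cite[Theorem 4.1]{KS01}.

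\begin{corollary}
Let $\Gamma$ have lengths bounded below and arbitrary local self-adjoint boundary conditions. Then its scattering matrix is obtained from the vertex scattering matrices at the same energy by \eqref{compos} with $\eps_n=2^{-n}$, for almost every energy.
\end{corollary}

\begin{proof}
Insert trivial vertices that divide each internal line into an even number of pieces, with lengths bounded above and below. The graph becomes bipartite. Let $\Gamma_1$ and $\Gamma_2$ be the unions of the stars of the two classes. They have no internal lines, so $\Lambda_l$ is a self-adjoint relation $L$. Then $S_l(k)=(ik+L)(ik-L)^{-1}$, read as $-1$ on the multivalued part of $L$. The spectral theorem gives $\|S_l'(k)\|\le3/\kappa$ in $\Omega$, so every $\kappa$ is regular.
\end{proof}

Regularity can be replaced by a geometric condition. Suppose that $H_1\oplus H_2$ is a direct sum of Laplacians on finite graphs, which we call \emph{cells}. For an external line $e$ of $\Gamma$, let $\Gamma_{e,j}$ be the union of the cells reached from $e$ by crossing at most $j$ connecting lines. Let $v_e(j)$ be the number of lines of $\Gamma$ that meet these cells, plus the total length of the finite ones among them.

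\begin{theorem}
Suppose that for every $e$ there is an $m$ with
\[
\eps_{n+m}^{1/2}\,\eps_n^{-5}\,v_e(\lceil\eps_n^{-2}\rceil)\to0\qquad(n\to\infty).
\]
Then \eqref{compos} holds almost everywhere. In particular, $\eps_n=2^{-2^n}$ works if the $v_e$ grow at most polynomially. The sequence $\eps_1=1/2$, $\eps_{n+1}=2^{-1/\eps_n}$ works if each $v_e$ is bounded by an iterated exponential.
\end{theorem}

\begin{proof}
Cut the external lines of $\Gamma_{e,j}$ at $t=1$ and impose Dirichlet conditions there. The resulting operator $H_{e,j}$ and the decoupled Dirichlet Laplacian extend a common symmetric operator with deficiency indices $O(v_e(j))$. So $H_{e,j}$ has $O(v_e(j))$ eigenvalues in any fixed bounded interval. By the Borel--Cantelli lemma, for almost every $\kappa$ and all large $j$, the distance from $\kappa^2$ to its spectrum is at least $1/(j^2v_e(j))$.

Fix such a $\kappa$. On the finite graph $\Gamma_{e,j}$ every $\alpha$ belongs to a wave $(\tilde u,\alpha,\tilde\beta)$ at $\kappa$. Multiplying its external part by $\theta$ gives $\phi\in\cD(H_{e,j})$ with $\|(H_{e,j}-\kappa^2)\phi\|\lesssim\|\alpha\|$. Hence $\|\tilde u\|\lesssim j^2v_e(j)\|\alpha\|$. By \eqref{hoelder}, the restriction of $\Sigma(k)-\Sigma(\kappa)$ to these cells has norm $O(\eta^{1/2}j^2v_e(j))$. That of $T(k)-T(\kappa)$ has norm at most $\eta v_e(j)$.

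Let $x$ be the basis vector of $e$ and $j=\lceil\eps^{-2}\rceil$. Truncate the series $d=\sum_{i\ge0}(rDT)^iCx$ to $i<j$. This changes $d$ and $\alpha$ by at most $e^{-1/\eps}/\eps$ and leaves vectors supported on $\Gamma_{e,j}$. So the right-hand side of \eqref{shift} is $O(\eta^{1/2}\eps^{-5}v_e(j))+o(1)$ as $\eps\to0$. Lemma \ref{lem:shift} completes the proof.
\end{proof}

The last example shows that averaging is needed in Theorem \ref{thm:regular}(i), and that no damping sequence serves all equilateral graphs.

\begin{example}\label{ex:comb}
Join vertices $v_1,v_2,\dots$ in a chain by lines of length $1$, with an external line to the left of $v_1$. Attach to $v_j$ two teeth of integer length $L_j$, the first with a Neumann end and the second with a Dirichlet end. Order the lines at $v_j$ as left, right, first tooth, second tooth, and impose $(1-\Theta)\underline\psi=0$ and $(1+\Theta)\underline\psi'=0$ on the boundary values, where
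\[
\Theta=\begin{pmatrix}0&W\\W&0\end{pmatrix},\qquad W=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
The vertex scattering matrix is then $\Theta$. If the teeth return a wave with factors $b$ and $-b'$, then $v_j$ with its teeth has reflection amplitude $\rho_j=(b-b')/2$ and transmission amplitude $\tau_j=(b+b')/2$ from both sides. Without damping $b=b'$, so $S\equiv0$.

Divide the teeth into unit lines by trivial vertices. Distribute the vertices between $\Gamma_1$ and $\Gamma_2$ so that the connecting lines are all lines of the chain and of the second teeth, and $p_j\le L_j$ lines of the first tooth at $v_j$. With damping, $b=r^{2p_j}e^{2i\kappa L_j}$ and $b'=r^{2L_j}e^{2i\kappa L_j}$. The damped reflection amplitudes $z_j$ of the tails starting at $v_j$ satisfy $z_1=F_\eps(\kappa)$, $|z_j|\le1$ and
\[
z_j=\rho_j+\frac{\tau_j^2w}{1-\rho_jw},\qquad w=r^2e^{2i\kappa}z_{j+1}.
\]
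Since $|\rho_j|\le1/2$, we get $|z_j|\le3r^{2p_j}$, $z_j=\rho_j+O(|z_{j+1}|)$, and $z_j=e^{2i\kappa(2L_j+1)}z_{j+1}+O(\eps L_j)$. Hence for every $j$
\[
F_\eps(\kappa)=\tfrac12e^{i\vartheta_j}\big(r^{2p_j}-r^{2L_j}\big)+O\Big(\eps\sum_{i<j}L_i+r^{2p_{j+1}}\Big),
\]
with absolute constants and with $\vartheta_j=\vartheta_j(\kappa)$ real and independent of $\eps$.

(a) Take $L_j=2^{j^2}$ and let every other line of the first teeth be connecting, so $p_j=L_j/2$. Only finitely many types of cells occur, so every $\kappa$ is regular. But $|F_\eps(\kappa)|$ tends to $(e^{-1}-e^{-2})/2$ along $\eps=1/L_j$, and to $0$ along $\eps=2^{-j}/L_j$. The damped products diverge at every energy.

(b) Let any damping sequence be given. Start with $p_1=1$. Inductively choose $n_j$ with $\eps_{n_j}(p_j+\sum_{i<j}L_i)\le1/j$, and then $L_j=p_{j+1}\ge\max(p_j,j/\eps_{jn_j})$. For $n_j\le n\le jn_j$ we have $F_{\eps_n}(\kappa)=\frac12e^{i\vartheta_j}+O(1/j)$. The modulus of the mean over $n\le jn_j$ tends to $1/2$, so \eqref{compos} fails at every energy.
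\end{example}

The graphs used for Theorem \ref{thm:borel} have $\inf a_e=0$. We do not know whether some Borel rule of a different form covers all graphs with $\inf a_e>0$.

\section*{Appendix A}

We prove Theorem \ref{thm:borel}. The category argument is adapted from Blackwell's proof that no Borel function identifies limits in probability \cite{Bl}.

We use chains that consist of an external line followed by cells $1,2,\dots$, with a connecting line of length $a_n$ after the $n$-th cell. The odd cells form $\Gamma_1$ and the even cells $\Gamma_2$. Each cell has a transfer matrix acting on $(\psi,\psi')^T$. Let $|k-1|\le1/5$ and put
\[
I=[1,11/10],\qquad\mathcal B=\{M\in\mathsf{SL}(2,\R):\|M\|\le2\},\qquad a_n=\delta5^{-n},
\]
where $\delta>0$ is a small absolute constant. The set $\mathcal B$ is compact and closed under inversion.

1. \emph{Delay cells.} A delay cell consists of $4N$ lines of length $h=1/(4N)$, each followed by the point interaction $Q=R(\pi/2)$. One line has transfer matrix $e^{hY}$ with $Y=\left(\begin{smallmatrix}0&1\\-k^2&0\end{smallmatrix}\right)$, and $(Qe^{hY})^4=1+2h(1+k^2)Q+O(h^2)$. So the transfer matrix of the cell tends to $R((1+k^2)/2)$ as $N\to\infty$, uniformly in $k$.

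2. \emph{Two types of chains.} A \emph{plan} is a sequence $(M_n)$ whose terms are either constants in $\mathcal B$ or \emph{delays} $R(\vartheta_n+(1+k^2)/2)$ with $\vartheta_n\in\R$. We require infinitely many delays, and that the constants between consecutive delays have product $1$. The product $M_*$ of the constants before the first delay must be $1$ (\emph{type} $0$) or $G$ (\emph{type} $1$). A chain \emph{realizes} the plan if the transfer matrix $\tilde M_n$ of its $n$-th cell satisfies $\|\tilde M_n-M_n\|\le4a_n$ for all $n$ and $k$.

Since $\|M_n^{\pm1}\|\le2$ and $\sum4^na_n=O(\delta)$, the transfer matrix across the first $n$ cells and connecting lines is $M_n\cdots M_1(1+E_n)$ with $\|E_n\|=O(\delta)$. Let $k\in\Omega$, and let $\psi\ne0$ be a solution that satisfies the vertex conditions and is square integrable on the internal lines. The derivative of the flux $\Im(\bar\psi\psi')$ is $-|\psi|^2\Im k^2$, and point interactions preserve the flux. So the flux is bounded along the chain. If $M_n$ is the $j$-th delay, write
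\[
M_*(1+E_n)(\psi(0),\psi'(0))^T=\xi_j(1,i)^T+\zeta_j(1,-i)^T.
\]
The flux after the $n$-th connecting line is $|\xi_j|^2e^{-j\Im k^2}-|\zeta_j|^2e^{j\Im k^2}$. Thus $\zeta_j\to0$. It follows that $z=\psi'(0)/\psi(0)$ equals $i+O(\delta)$ for type $0$ and $4i+O(\delta)$ for type $1$.

A nonzero element of $\Ker(H^{0*}-k^2)$ would be such a solution with $z=-ik$. So there is none, and the real operator $H^0$ is essentially self-adjoint. Moreover $S(k)=(ik-z)/(ik+z)$. We fix $\delta$ so small that, almost everywhere on $I$, $|S|<1/3$ for type $0$ and $|S|>1/3$ for type $1$.

Suppose that $\Phi$ exists. The scattering matrix of a cell is a continuous function of $\kappa$ and of its transfer matrix. So there is a Borel function $f:I\times\mathsf{SL}(2,\R)^{\mathbb N}\to\{0,1\}$ such that every realization satisfies
\begin{equation}\tag{A.1}\label{type}
f\big(\kappa,(\tilde M_n(\kappa))_n\big)=\text{its type}\qquad\text{for almost every }\kappa\in I.
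\end{equation}

3. \emph{Smoothing.} Let $\Xi_n$ be independent and uniformly distributed, for Haar measure, on $\{\Xi\in\mathsf{SL}(2,\R):\|\Xi-1\|<a_n\}$. Translation is continuous in $L^1$. So there is $\gamma_n\in(0,a_n)$ such that, for $M\in\mathcal B$ and $\|M'-M\|\le\gamma_n$, the laws of $\Xi_nM$ and $\Xi_nM'$ differ by at most $2^{-n}/10$ on each Borel set. Choose a finite $\gamma_n$-net $\mathcal A_n\subset\mathcal B$ and a Borel nearest point map $\pi_n:\mathcal B\to\mathcal A_n$. On the compact space $X=\prod\mathcal A_n$ define the Borel function
\[
\Psi(M)=\frac1{|I|}\int_I\mathbb E\,f\big(\kappa,(\Xi_nM_n)_n\big)\,d\kappa.
\]

4. \emph{Category.} By the Baire property, one of the sets $X_0=\{\Psi\ge1/2\}$ and $X_1=\{\Psi\le1/2\}$ is comeager in the cylinder of all sequences starting with some word $w$. Call this set $X_\nu$. It contains $\bigcap O_i$, where the $O_i$ are decreasing dense open subsets of the cylinder.

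There are consecutive finite blocks of indices $J_i$ after $w$, and words $w_i$ on them, such that each sequence of the cylinder that equals $w_i$ on $J_i$ lies in $O_i$. Indeed, only finitely many words can precede $J_i$, and $w_i$ can be lengthened to deal with each in turn. So a sequence of the cylinder that equals $w_i$ on $J_i$ for infinitely many $i$ lies in $X_\nu$.

5. \emph{Contradiction.} By the inverse of a word we mean the inverses of its terms in reverse order. We build a plan of type $\nu$. It starts with $w$, the inverse of $w$, and $M_*$. Then we repeat the following indefinitely: a delay, unit matrices up to the start of a block $J_i$, the word $w_i$, and the inverse of $w_i$. Let the angles $\vartheta_n$ be uniform on $[0,2\pi)$ and independent of each other and of the $\Xi_n$. For $\kappa\in I$, the random sequence $(\pi_nM_n(\kappa))_n$ lies in $X_\nu$, and its law does not depend on $\kappa$.

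Realize a constant $M_n$ by the point interaction $\Xi_nM_n$. Realize a delay by a delay cell with error at most $\gamma_n$, whose last point interaction is multiplied on the left by $\Xi_nR(\vartheta_n)$. Every outcome is a realization of type $\nu$. For each $\kappa\in I$, two applications of step 3 show that the laws of $(\tilde M_n(\kappa))_n$ and $(\Xi_n\pi_nM_n(\kappa))_n$ differ by at most $1/5$ on each Borel set. By \eqref{type} and Fubini's theorem, $\nu$ is within $1/5$ of an average of $\Psi$ over $X_\nu$. Such an average is at least $1/2$ if $\nu=0$ and at most $1/2$ if $\nu=1$. This contradiction proves the theorem. \qed

\end{document}
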